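\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{Notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Mot}{\mathbf{M}}
\newcommand{\Real}{\mathsf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nb}[1]{\langle #1 \rangle}
\newcommand{\closure}[1]{\overline{#1}}
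\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Ca}{Ca}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[Constructible one-motives over proper schemes]
{Special values of $L$-functions of constructible one-motives
over proper schemes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Weil-\'etale formula, including its $p$-part, for the leading
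coefficient at $s=1$ of the $L$-function of a complex of smooth commutative
groups over an arbitrary proper scheme over a finite field.
It contains the formulas of Geisser and Suzuki for one-motives over function
fields and for $\Z$-constructible sheaves on curves.
The formula holds whenever the Weil-\'etale cohomology is finitely generated,
and a version with completed cohomology holds unconditionally.
As an application we compute the Euler characteristic of a finite flat
group scheme over such a base.
\end{abstract}

\maketitle


\section{Introduction}

Let $S$ be a proper scheme over a finite field $k=\F_q$ of characteristic $p$,
of any dimension and with any singularities.
By a \emph{constructible group} over $S$ we mean an extension
\[
	0 \to \cG^0 \to \cG \to \cZ \to 0
\]
of a $\Z$-constructible sheaf $\cZ$ by a smooth commutative group scheme
$\cG^0$ of finite type with connected fibers.
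The fibers, including the generic ones, may have unipotent parts.
Put $\Lie \cG=\Lie \cG^0$ and
\[
	L(\cG,s)=\prod_{x}
	\frac{\det(1-\varphi_x N(x)^{1-s} \mid \cZ_{\closure{x}}\otimes\Q_l)}
	{\det(1-\varphi_x N(x)^{1-s} \mid V_l(\cG^0_{\closure{x}}))}.
\]
The product is over the closed points of $S$, with geometric Frobenius
$\varphi_x$ and residue field of order $N(x)$.
It does not depend on the prime $l\ne p$.
Let $\cM$ be a bounded complex of constructible groups, and set
\begin{gather*}
	L(\cM,s)=\prod_i L(\cM^i,s)^{(-1)^i},\\
	\chi(S,\Lie\cM)=\sum_{i,j}(-1)^{i+j}\dim_k H^j(S,\Lie\cM^i).
\end{gather*}
Cup product with a generator $e$ of $H^1_W(k,\Z)$ makes the Weil-\'etale
cohomology $H^*_W(S,\cM)$ a complex. We write $\chi_W(S,\cM)$ for the
alternating product of the orders of the cohomology groups of this complex.

\begin{Thm}\label{main}
Suppose that the groups $H^i_W(S,\cM)$ are finitely generated.
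Then almost all of them vanish, $\chi_W(S,\cM)$ is defined,
the order of $L(\cM,s)$ at $s=1$ is
$r_{\cM}=-\sum_i(-1)^i\, i\,\rank H^i_W(S,\cM)$, and
\[
	\lim_{s\to1}\frac{L(\cM,s)}{(s-1)^{r_{\cM}}}
	=(-1)^{\nu}\cdot\chi_W(S,\cM)^{-1}\cdot q^{\chi(S,\Lie\cM)}
	\cdot(\log q)^{r_{\cM}}.
\]
Here $\nu$ is the sum of the orders of $L(\cM,s)$ at the real points $s>1$.
\end{Thm}

Geisser and Suzuki \cite[Theorems 1.1 and 1.2]{GS22} prove this formula in
two cases, both over a smooth curve. One is that of a $\Z$-constructible sheaf.
The other is that of the model
$\cM^{\Delta}=[\mathcal{X}^{\Delta}\to\cG^0]$ of a $1$-motive over the
function field, where $\cG^0$ is a connected N\'eron model and the
Tate-Shafarevich group is assumed to be finite.
They ask for a common generalization to ``constructible $1$-motives'' with
$\Z$-coefficients, and single out the $p$-integral structure as the difficulty.
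Complexes of constructible groups give such a generalization.
(We do not compare them with the category with $\Q$-coefficients of
\cite{PL19}.) Over curves, our hypothesis amounts to theirs.

\begin{Thm}\label{curves}
Suppose that $\dim S\le1$, and let $K$ run through the function fields of
the one-dimensional components of $S$.
If $\Sha(A)$ is finite for the abelian part $A$ of every $(\cM^i)^0_K$,
then the groups $H^*_W(S,\cM)$ are finitely generated, and
Theorem \ref{main} holds with
\[
	\nu\equiv\sum_{i,K}\rank\bigl(\cM^i/(\cM^i)^0\bigr)(K) \pmod 2.
\]
If $(\cM^i)^0=0$ for all but one $i$, then the finiteness of these groups
$\Sha(A)$ is also necessary for finite generation.
\end{Thm}

We do not prove that $\Sha(A)$ is finite. In higher dimensions, finite
generation can even fail, already for $\Z$ on a singular scheme \cite{Gei06}.
The order and the leading coefficient can nevertheless be computed from
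cohomology with no hypothesis at all.
Put $\closure{S}=S\times_{\F_p}\closure{\F}_p$, and let $\phi$ be the
$p$-th power automorphism of $\closure{\F}_p$.
For $n\ge1$, let $R\Gamma_{W,n}$ be the fiber of $(\phi-1)^n$ on
$R\Gamma(\closure{S},\cM)$, so that $R\Gamma_{W,1}=R\Gamma_W(S,\cM)$.
Let $H^*_{l,n}$ be the cohomology of its derived $l$-adic completion.
The composite
$R\Gamma_{W,n}\to R\Gamma(\closure{S},\cM)\to R\Gamma_{W,n}[1]$
defines a differential $e_n$ on $H^*_{l,n}$.

\begin{Thm}\label{uncond}
Let $S$ and $\cM$ be arbitrary, and let $l$ be any prime, possibly $p$.
The $\Z_l$-module $\bigoplus_i H^i_{l,n}$ is finitely generated, and the
complex $(H^*_{l,n},e_n)$ has finite cohomology for all large $n$.
For every $n$ with this property, the order of $L(\cM,s)$ at $s=1$ is
$r=-\sum_i(-1)^i\,i\,\rank_{\Z_l}H^i_{l,n}$, and the rational number
\[
	\rho=q^{-\chi(S,\Lie\cM)}\cdot
	\lim_{s\to1}\frac{L(\cM,s)}{((s-1)\log p)^r}
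\]
satisfies $|\rho|_l=\chi(H^*_{l,n},e_n)^{1/n}$.
\end{Thm}

The formula has content even when the $L$-function is $1$.

\begin{Cor}\label{finiteflat}
Let $N$ be a finite flat commutative group scheme over $S$, and let
$0\to N\to\cG_0\to\cG_1\to0$ be a resolution by smooth affine groups with
connected fibers. Then the groups $H^i_{\mathrm{fppf}}(S,N)$ are finite, and
\[
	\prod_i \#H^i_{\mathrm{fppf}}(S,N)^{(-1)^i}
	=q^{\chi(S,\Lie\cG_0)-\chi(S,\Lie\cG_1)}.
\]
\end{Cor}

Such a resolution always exists \cite[Proposition 2.2.1]{Beg80}.
For smooth curves, see \cite{GRS24}.

Several other cases were known. For $\Z$ and $\Gm$ on smooth projective
varieties, Theorem \ref{main} is due to Lichtenbaum \cite{Lic05} and Geisser
\cite{Gei04}, after Milne \cite{Mil86a}. For N\'eron models of abelian
varieties it is \cite{GS20}, which rests on the theorem of Kato and Trihan
\cite{KT03}. Morin and Suzuki \cite{MS25} treat constructible tori over
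Dedekind schemes. Keller \cite{Kel19} studies abelian schemes over smooth
projective bases, mainly away from $p$.
Unconditional formulas for dualizable $F$-gauges are proved by Mondal
\cite{Mon25} and Hyslop \cite{Hys24}, and the use of $(\phi-1)^n$ in
Theorem \ref{uncond} follows Mondal's stable Bockstein characteristic.
We deduce Theorem \ref{uncond} from an Iwasawa main conjecture,
Theorem \ref{IMC}. For semistable abelian varieties over function fields, the
corresponding main conjecture is proved in \cite{LLTT16}.

The main work is at the prime $p$. The functor $B\mapsto R\Gamma(S_B,\cG^0)$
on $\F_p$-algebras has a Frobenius endomorphism $u$. Evaluating it on
$\closure{\F}_p$ gives a complex over $\Z_p[[u-1]]$, which computes completed
Weil-\'etale cohomology. Evaluating it on truncated polynomial rings gives a
complex of Cartier modules over $\Z_p[[u]]$, which computes the cohomology of
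the Lie algebra. We show that the two complexes have the same $\mu$-invariants,
and that after inverting $p$ they account for the zeros and poles of the
$L$-function in the discs $|u-1|<1$ and $|u|<1$.
The second statement is rational, so it can be reduced to $\Gm$ by
alterations and correspondences. The proofs of Theorems \ref{main} and
\ref{uncond} use neither \cite{KT03} nor \cite{GS22}.

The Cartier modules are modeled on those of Artin and Mazur \cite{AM77}.
The interpretation of a $\mu$-invariant as the dimension of an algebraic group
appears in \cite{LLSTT21}. Proposition \ref{finiteness} is a relative of the
representability theorem of Bragg and Olsson \cite{BO21}.
Section \ref{sec: eigenvalues} is parallel to the work of Berthelot, Bloch and
Esnault \cite{BBE07} on Witt vector cohomology; for $p$-divisible groups over
smooth projective varieties, compare Li and Qin \cite{LQ25}.

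\begin{Notation}
All groups are commutative, and group schemes are of finite type.
Schemes are regarded as schemes over $\F_p$, and $S_B=S\times_{\F_p}\Spec B$.
Unless stated otherwise, sheaves are taken on the big \'etale site of schemes
of finite type, and a sheaf on the small site is identified with its pullback.
Such a sheaf is $\Z$-constructible if, on each stratum of a finite
stratification, it becomes constant and finitely generated on a finite \'etale
covering. Derived categories carry their usual enhancements, so that cones and
limits are functorial. Completions are derived, and $C/a$ denotes the cone of
an endomorphism $a$ of a complex $C$. Equality up to a unit is written $\sim$.
\end{Notation}


\section{Weil-\'etale cohomology and Cartier modules}

Let $\cP$ be the derived category of functors from finitely generated
$\F_p$-algebras to abelian groups. The Frobenius maps of the algebras define
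an endomorphism $u$ of every such functor, which commutes with all morphisms.
For a complex of sheaves $\cG$ over $S$, let $\RG(S,\cG)\in\cP$ be
$B\mapsto R\Gamma(S_B,\cG)$. For a closed subscheme $Z$ with ideal $I$, let
$\RG(S,Z;\cG)$ be the fiber of $\RG(S,\cG)\to\RG(Z,\cG)$.

If $\cG$ is a smooth group scheme, then $\RG(S,Z;\cG)=\RG(S,\cG(I))$, where
$\cG(I)$ is the sheaf of sections that vanish modulo $I$. In this case
\begin{align}
	\RG(S,Z;\cG)&\cong R\Gamma(S,I\otimes\Lie\cG)\otimes_{\F_p}\Ga
	&&\text{if } I^2=0, \label{nil}\\
	\RG(S,Z;\cG)&\cong \RG(S_1,S_1\cap Z;\cG)
	&&\text{if } S=S_1\cup Z. \label{MV}
\end{align}
In \eqref{MV}, the union and intersection are those of closed subschemes.
It holds because the local rings of $S_B$ are fiber products of those of
$S_{1,B}$ and $Z_B$.

Let $\cF\in\cP$, and let $\cF(\closure{\F}_p)$ be the colimit of its values on
the finite subfields. For a prime $l$, we define a complex of
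$\Z_l[[u-1]]$-modules
\[
	\Iw_l(\cF)=\cF(\closure{\F}_p)^{\wedge}_{(l,u-1)}[-1].
\]
If $\cF=\RG(S,\cM)$, then $u$ acts as $\phi$, and
\begin{equation}\label{control}
	H^i_{l,n}=H^i\bigl(\Iw_l(\cF)/(u-1)^n\bigr).
\end{equation}

Next let $\cF_m$ be the kernel of the split surjection
$\cF(\F_p[z]/z^{m+1})\to\cF(\F_p)$, and put
$\cF_x=\cF_{\lfloor x\rfloor}$ for real $x\ge0$.
The substitutions $z\mapsto z^a$ give commuting maps $\cF_{x/a}\to\cF_x$.
Let $K_m(\cF)$ be the total complex of the finite Koszul complex
\[
	\cdots\to\bigoplus_{a<b}\cF_{m/ab}\to\bigoplus_a\cF_{m/a}\to\cF_m,
\]
where $a,b,\dots$ run through the primes different from $p$, and $\cF_m$ is
placed in degree $0$. We define
\[
	\Ca(\cF)=\bigl(R\varprojlim_m K_m(\cF)\bigr)^{\wedge}_p.
\]
As $u$ is nilpotent on $\cF_m$, this is a $(p,u)$-complete complex of
$\Z_p[[u]]$-modules. The functors $\Iw_l$ and $\Ca$ are exact.

We call a complex $C$ over $\Z_l[[u-1]]$ or $\Z_p[[u]]$ \emph{perfect torsion}
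if $\bigoplus_iH^i(C)$ is a finitely generated torsion module. We then put
\[
	\ch(C)=\prod_i\operatorname{char}(H^i(C))^{(-1)^{i+1}}.
\]
This is defined up to a unit and is multiplicative in distinguished triangles.
Recall that the characteristic element of a module $N$ is $l^{\mu}$ times the
characteristic polynomial of $u$ on $N[1/l]$, where the $\mu$-invariant is
the length of $N$ at the prime ideal $(l)$.

\begin{Prop}\label{cartier}
Let $\cG$ be a smooth group scheme over $S$.
\begin{enumerate}
\item There is an isomorphism
$\Ca(\RG(S,\cG(I)))/u\cong R\Gamma(S,I\otimes\Lie\cG)$, compatible with
pullback.
\item The complex $\Ca(\RG(S,\cG))$ is perfect torsion. The value of its
characteristic element at $u=0$ is $q^{-\chi(S,\Lie\cG)}$ up to a unit.
\item We have $\Ca(\RG(S,\Gm))\cong R\Gamma(S,W\Order_S)$, with $u$ acting as
the Verschiebung.
\end{enumerate}
\end{Prop}

\begin{proof}
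The schemes $S_{\F_p[z]/z^{m+1}}$ have the same small \'etale site as $S$.
Hence $K_m(\RG(S,\cG(I)))=R\Gamma(S,\mathcal{K}_m)$, where $\mathcal{K}_m$ is
the Koszul complex formed from the sheaves of truncated curves in $\cG(I)$.
Put $\mathcal{L}=I\otimes\Lie\cG$. By smoothness,
$\mathcal{K}_m\to\mathcal{K}_{m-1}$ is surjective. Its kernel is the Koszul
complex with terms $\mathcal{L}z^{m/a}$, for the squarefree divisors $a$ of $m$
prime to $p$, and with identity maps between them.
This kernel is $\mathcal{L}z^m$ if $m$ is a power of $p$, and is acyclic
otherwise.

For $p^{j-1}\le m<p^j$, the complex $\mathcal{K}_m$ is therefore a resolution
of a sheaf $\mathcal{T}_j$, the truncated $p$-typical curves, which is filtered
with quotients $\mathcal{L}z^{p^i}$ for $0\le i<j$. It is killed by $p^j$, so
the completion in the definition of $\Ca$ has no effect. The map $u$ is
$z\mapsto z^p$, and it gives exact sequences
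$0\to\mathcal{T}_{j-1}\to\mathcal{T}_j\to\mathcal{L}\to0$. This proves (1).
For $\Gm$, the truncated curves are the big Witt vectors, and the projection to
$p$-typical Witt vectors induces $\mathcal{T}_j\cong W_j\Order_S$, as one sees
on the graded quotients. This proves (3).

For (2), put $C=\Ca(\RG(S,\cG))$. By (1), the group $\bigoplus_iH^i(C/u)$ is
finite. By the derived Nakayama lemma, $\bigoplus_iH^i(C)$ is finitely
generated. A finitely generated module $N$ with $N/uN$ finite is torsion, and
$\operatorname{char}(N)(0)\sim\#(N/uN)/\#N[u]$. Now take the alternating
product.
\end{proof}

Consider fppf sheaves on affine schemes of finite type over $\F_p$.
A \emph{$u$-isogeny} is a morphism whose kernel and cokernel are killed by a
power of $u$. It has an inverse up to a power of $u$.
We call a sheaf \emph{negligible} if it is $u$-isogenous to an algebraic group
of finite exponent. Such groups are affine, so they are closed under kernels,
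cokernels and extensions among fppf sheaves. The same then holds for
negligible sheaves: compose a given morphism with $u$-isogenies, or pull back
and push out a given extension along $u$-isogenies.
Hence the objects of $\cP$ whose fppf cohomology sheaves are negligible form a
thick triangulated subcategory $\cN$. It contains $\cF/u$ for every $\cF$.

\begin{Prop}\label{mu}
Let $\cG$ be a smooth group scheme over $S$ and $\cF=\RG(S,\cG)$.
If $\cF/p\in\cN$, then $\Iw_p(\cF)$ is perfect torsion, and $H^i(\Iw_p(\cF))$
and $H^i(\Ca(\cF))$ have the same $\mu$-invariant for every $i$.
\end{Prop}

\begin{proof}
We apply $\Iw_p$ and $\Ca$ to an fppf sheaf $\mathcal{H}$ through the object
$R\Gamma_{\mathrm{fppf}}(\,\cdot\,,\mathcal{H})$ of $\cP$.
For $\Ga$ they give $\F_p[[u-1]]$ and $\F_p[[u]]$ in degree $0$.
For a finite \'etale group, $\Iw_p$ has finite total cohomology and $\Ca$
vanishes. For a sheaf killed by $u^a$, the complex $\Iw_p$ vanishes and $\Ca$
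is killed by $u^a$. An algebraic group of finite exponent is $u$-isogenous to
its reduced subgroup, which is a successive extension of copies of $\Ga$ and a
finite \'etale group. For negligible $\mathcal{H}$, it follows that
$\Iw_p(\mathcal{H})$ is perfect, and that the localizations of
$\Iw_p(\mathcal{H})$ and $\Ca(\mathcal{H})$ at $(p)$ are concentrated in degree
$0$ and have the same finite length.

The fppf and \'etale cohomology of $\cG$ agree
\cite[Th\'eor\`eme 11.7]{Gro68}, so $\cF/p^n$ is the fppf cohomology of its
sheafification. Its cohomology sheaves are negligible, and almost all of them
vanish by proper base change for the torsion complex $\cG/p^n$.
Thus $\Iw_p(\cF)/p$ is perfect, and so is $\Iw_p(\cF)$ by completeness.
Moreover, $H^i(\Iw_p(\cF)/p^n)$ and $H^i(\Ca(\cF)/p^n)$ have the same length
at $(p)$ for all $i$ and $n$. These lengths are bounded by Proposition
\ref{cartier} (2), so $\Iw_p(\cF)$ is torsion. For large $n$, each length is
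the sum of the $\mu$-invariants of $H^i$ and $H^{i+1}$. We conclude by
descending induction on $i$.
\end{proof}


\section{Neighborhoods of the zero section}

In this section $S$ is integral with function field $K$.
The structure theory of algebraic groups applies over $K$, but does not extend
over $S$. To use it, we attach sheaves on $S$ to groups over $K$.

Let $j\colon U\to S$ be a non-empty affine open subscheme, and $I$ a coherent
ideal with zero set $Z=S\setminus U$. We work on the \'etale site of those
$S$-schemes $X$ of finite type in which $X_U$ is schematically dense.
These include the schemes $S_B$ and the blow-ups of $S$.
The letter $R$ denotes the strict henselization of such an $X$ at a point over
$Z$, and $R_U\supset R$ is the ring of $\Spec R\times_SU$.
Constants $c$ and lower bounds for $m$ will be independent of $R$.

Let $Y$ be a smooth $U$-scheme with a section. A \emph{chart} is an open
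neighborhood of the section of the form
\[
	Y^{\circ}=\Spec\Order(U)[t,w]/(w-P(t,w)),
\]
where $t=(t_1,\dots,t_d)$ and $w=(w_1,\dots,w_n)$, the $n$ components of $P$
lie in $(t,w)^2$, and the section is the origin.
Any \'etale coordinates $t$ on an affine neighborhood which vanish on the
section can be completed to a chart. Indeed, an \'etale algebra has a
presentation with invertible square Jacobian matrix \cite[Tag 00U9]{Sta},
and a translation and linear substitutions bring it to this form.

Let $Y\nb{m}(R)$ be the set of points of $Y^{\circ}(R_U)$ all of whose
coordinates lie in $I^mR$. This condition spreads out to an \'etale
neighborhood. So these sets are the stalks over $Z$ of a subsheaf
$Y\nb{m}\subset j_*Y$ which equals $Y$ over $U$.

\begin{Lem}\label{chart}
For large $m$, the following hold.
\begin{enumerate}
\item The map $t\colon Y\nb{m}(R)\to(I^mR)^d$ is bijective.
\item Let $g\colon Y\to Y'$ be a morphism preserving the sections, and let
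$(t',w')$ be a chart of $Y'$. There is a $c$ independent of $m$ such that
$g(Y\nb{m})\subset Y'\nb{m-c}$, and
$t'(g(y))\equiv dg\cdot t(y)$ modulo $I^{2m-c}R$ for $y\in Y\nb{m}(R)$.
Here $dg$ is the Jacobian matrix at the section.
\item If $dg$ has entries in $\Z$, then $g(Y\nb{m})\subset Y'\nb{m}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Every $f\in\Order(U)$ satisfies $fI^c\subset\Order_S$ for some $c$.
Hence a given polynomial in $(t,w)^a$ takes arguments in $I^mR$ to
$I^{am-c}R$, for some $c$.

(1) Two solutions $w,\tilde w$ for the same $t$ satisfy
$w-\tilde w=D(w-\tilde w)$ for a matrix $D$ with entries in $I^{m-c}R$.
As $1-D$ is invertible, they are equal. For existence, let $f_1,\dots,f_a$
generate $I^mR$, and put $w=\sum_if_ix_i$ with unknowns $x_i\in R^n$.
The polynomial $P(t,\sum f_ix_i)$ in $x$ has coefficients in $I^{2m-c}R$.
So it equals $\sum f_iP_i(x)$, where the $P_i$ have coefficients in $IR$.
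The system $x_i=P_i(x)$ has a solution by Hensel's lemma.

(2) The open set $Y^{\circ}\cap g^{-1}(Y'^{\circ})$ contains the locus
$1+h\ne0$ for some $h\in(t,w)$. On this locus the coordinates of $g$ have the
form $Q/(1+h)^a$ with $Q\in(t,w)$. The components of $t'\circ g-dg\cdot t$ have
this form with $Q\in(t,w)^2$. Since $1+h(y)$ is a unit of $R$, the estimate
above applies.

(3) The point $g(y)$ lies in $Y'\nb{m-c}(R)$ and has $t'$-coordinates in
$I^mR$. By (1) for $m$ and $m-c$, it lies in $Y'\nb{m}(R)$.
\end{proof}

Each argument below involves finitely many smooth groups, homomorphisms, exact
sequences and finite extensions over $K$. We call $U$ \emph{small} if these
data, together with charts at the zero sections, extend over $U$, and the
finite coverings involved are free over $U$. This is a condition on $U$ alone,
and not on $S$ or $I$.

\begin{Prop}\label{germs}
Let $G$ be a smooth group of dimension $d$ over $K$, let $U$ be small, and let
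$m$ be large.
\begin{enumerate}
\item The sheaf $G\nb{m}$ is a subgroup of $j_*G$, and
\[
	G\nb{m}/G\nb{m+1}\cong(I^m\Order/I^{m+1}\Order)^d.
\]
The pro-sheaf $G\nb{\bullet}$ is independent of the chart and of $I$, and is an
additive functor of $G$.
\item An exact sequence $0\to G'\to G\to G''\to0$ of smooth groups gives, for
suitable charts, exact sequences $0\to G'\nb{m}\to G\nb{m}\to G''\nb{m}\to0$.
\item If $G$ is the generic fiber of a smooth group scheme $\cG$ over $S$, then
$G\nb{\bullet}=\cG(I^{\bullet})$. If $G$ is finite \'etale, then
$G\nb{m}=j_!G$.
\item Let $f\colon S'\to S$ be a finite surjection of integral schemes, and
$G'$ a smooth group over the function field $K'$ of $S'$. Then
$(\Res_{K'/K}G')\nb{\bullet}=f_*(G'\nb{\bullet})$ on flat $S$-schemes.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Apply Lemma \ref{chart} to subtraction $G\times G\to G$. It shows that
$G\nb{m}$ is a subgroup, and that $t$ is additive on it modulo $I^{m+1}$ and
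induces the stated isomorphism. Lemma \ref{chart} (2) gives functoriality and
independence of the chart. The powers of two choices of $I$ are cofinal.

(2) The map $G\to G''$ is smooth. So we can choose coordinates $(t',t'')$ on
$G$ such that $t''$ comes from coordinates on $G''$, and $t'$ restricts to
coordinates on $G'$. The maps preserve the level $m$ by Lemma \ref{chart} (3).
On stalks over $Z$, they become $t'\mapsto(t',0)$ and $(t',t'')\mapsto t''$
under the bijections of Lemma \ref{chart} (1). Exactness over $U$ is clear.

(3) Locally on $S$, the scheme $\cG$ has a chart with coefficients in
$\Order_S$, and $\cG(I^m)=G\nb{m}$ for this chart. Lemma \ref{chart} does not
use properness, so it compares this chart with the given one on each member of
a finite affine covering of $S$. For finite \'etale $G$, the zero section is
itself a chart.

(4) Let $(\beta_i)$ be a basis of $\Order(f^{-1}U)$ over $\Order(U)$.
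Writing a chart of $G'$ in this basis gives a chart of the Weil restriction.
Put $R'=R\otimes f_*\Order_{S'}$. The two stalks at $R$ consist of the points
with coordinates in $\bigoplus_iI^mR\beta_i$ and in $I^mR'$, respectively.
These two filtrations are cofinal, uniformly in $R$.
\end{proof}


\section{Finiteness and excision}

Let $G$ be a smooth connected group over a field of characteristic $p$.
For large $n$, the image $p^nG$ is semi-abelian, since over an algebraic
closure it is a quotient of $G$ by a subgroup containing the unipotent radical.
Hence $G$ has a filtration whose quotients are a torus, an abelian variety, and
the smooth unipotent group $G/p^nG$. We call this abelian variety the
\emph{abelian part} of $G$.

\begin{Prop}\label{devissage}
Let $S$ be integral, $G$ a smooth connected group over $K$, and $U$ small.
\begin{enumerate}
\item We have $\RG(S,G\nb{m})/p\in\cN$ for large $m$.
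\item Let $\pi\colon X\to S$ be the blow-up of $I$, and $Q_m$ the cone of
\[
	R\Gamma(\closure{S},G\nb{m})\to R\Gamma(\closure{X},G\nb{m}).
\]
Then $p$ is invertible on the pro-groups $\{H^i(Q_m)\}_m$.
\end{enumerate}
\end{Prop}

\begin{proof}
For (1), let $\Psi(G)$ be the image of $\RG(S,G\nb{m})$ in $\cP/\cN$.
It is independent of large $m$ by Proposition \ref{germs} (1).
For (2), let $\Psi(G)$ be the graded pro-group $\{H^*(Q_m)\}_m$.
In both cases $\Psi$ is an additive functor on smooth groups. It takes short
exact sequences naturally to distinguished triangles or to long exact
sequences. We have to show that $p$ is invertible on $\Psi(G)$.

\Step{1} The functor $\Psi$ kills smooth connected unipotent groups.

\smallskip
It kills finite \'etale groups by proper base change and the finiteness of
\'etale cohomology. It also kills $\Ga$. In case (1) this holds because
$R\Gamma(S,I^m)$ is finite, and in case (2) because
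\begin{equation}\label{serre}
	I^m\cong R\pi_*(I^m\Order_X)\quad\text{for large }m.
\end{equation}
A smooth connected unipotent group $H$ is filtered by the subgroups $p^iH$,
with smooth affine quotients killed by $p$. Each such quotient has an \'etale
isogeny onto a vector group \cite[Lemma B.1.10]{CGP15}.

\Step{2} Let $K_1/K$ be finite separable, and put
$\Psi_1=\Psi\circ\Res_{K_1/K}$. Then $p$ is invertible on $\Psi_1(\Gm)$.

\smallskip
By Proposition \ref{germs} (4), we may compute $\Psi_1$ on the normalizations
$S_1$ and $X_1$ of $S$ and $X$ in $K_1$. By Step 1 it kills smooth connected
unipotent groups. It therefore inverts the inclusion
$\Gm\to\Res_{K_1^{1/p}/K_1}\Gm$, whose cokernel is killed by $p$.
Apply Proposition \ref{germs} (4) to the absolute Frobenius $F$ of $S_1$ and of
$X_1$. It shows that $F^*$ is invertible on $\Psi_1(\Gm)$.
The map $u$ is invertible as well, both in $\cP/\cN$ and on values at
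$\closure{\F}_p$. The composite $uF^*$ is pullback by the absolute Frobenius of
$S_{1,B}$ and $X_{1,B}$. On an injective resolution of $\Gm$ on the big site of
$\F_p$, this pullback is a chain map lifting $p$. Hence $uF^*=p$.

\Step{3} The functor $\Psi_1$ inverts every isogeny $G_1\to G_1/N$ of smooth
groups over $K_1$ with kernel $N=\Z/p$, $\alpha_p$ or $\mu_p$.

\smallskip
Embed $N$ in $H=\Ga$ or $H=\Gm$. By Steps 1 and 2, $\Psi_1$ inverts
$H\to H/N$. Put $E=(G_1\times H)/N$. The two exact sequences
\[
	0\to G_1\to E\to H/N\to0,\qquad 0\to H\to E\to G_1/N\to0
\]
receive maps from the split sequences with middle term $G_1\times H$.
The first shows that $\Psi_1$ inverts $G_1\times H\to E$. The second then gives
the claim.

\Step{4} By Step 1, we may assume that $G$ is semi-abelian. Choose a finite
Galois extension which splits the \'etale and multiplicative parts of $G[p]$,
and let $K_1$ be the fixed field of a Sylow $p$-subgroup of its Galois group.
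Over $K_1$, the composition factors of $G[p]$ are $\Z/p$, $\alpha_p$ and
$\mu_p$. So $p$ is invertible on $\Psi_1(G_{K_1})$ by Step 3.
Multiplication by $[K_1:K]$ on $\Psi(G)$ factors through $\Psi_1(G_{K_1})$ by
the norm map, so it is divisible by $p$ in the endomorphism ring of $\Psi(G)$.
As $[K_1:K]$ is prime to $p$, this makes $p$ a unit in that ring.
\end{proof}

\begin{Prop}\label{finiteness}
Let $\cG$ be a smooth group scheme with connected fibers over a proper scheme
$S$. Then $\RG(S,\cG)/p\in\cN$.
\end{Prop}

\begin{proof}
We use noetherian induction on the closed subschemes of $S$.
By \eqref{nil} and \eqref{MV}, we may assume that $S$ is integral.
The systems $\RG(S,\cG(I^m))$ and $\RG(S,\cG_K\nb{m})$ are pro-isomorphic, and
both are eventually constant in $\cP/\cN$. So Proposition \ref{devissage} (1)
gives $\RG(S,\cG(I^m))/p\in\cN$. The induction hypothesis applies to the
subscheme defined by $I^m$.
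\end{proof}

Until the end of Section \ref{sec: eigenvalues}, fix a prime $l\ne p$ and an
embedding of fields $\Q_l\to\C_p$, and let $\lambda$ stand for $p$ or $l$.
For $\cF\in\cP$, define graded $\C_p[u]$-modules by
\begin{align*}
	\HH_p^i(\cF)&=H^i\bigl(\Ca(\cF)\oplus\Iw_p(\cF)\bigr)\otimes_{\Z_p}\C_p,\\
	\HH_l^i(\cF)&=H^{i-1}\bigl(\cF(\closure{\F}_p)^{\wedge}_l\bigr)
	\otimes_{\Z_l}\C_p.
\end{align*}
They vanish if $\cF$ is killed by a non-zero integer, and also if $\cF$ has
uniquely divisible cohomology. We write $\HH_\lambda(S,Z;\cG)$ for
$\HH_\lambda(\RG(S,Z;\cG))$, and omit $Z$ if it is empty.

Let $\cG$ be smooth with connected fibers. Then multiplication by $l$ on $\cG$
is \'etale and surjective, $T_l\cG$ is a constructible $\Z_l$-sheaf, and
\begin{equation}\label{ladic}
	R\Gamma(\closure{S},\cG)^{\wedge}_l[-1]=R\Gamma(\closure{S},T_l\cG).
\end{equation}
So $\HH_l(S,Z;\cG)$ is finite-dimensional. The same is true of
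$\HH_p(S,Z;\cG)$ by Propositions \ref{cartier}, \ref{mu} and \ref{finiteness}.
By \eqref{nil}, both depend only on the reduced schemes of $S$ and $Z$.

\begin{Prop}\label{excision}
Let $\cG$ be smooth with connected fibers, and let $X\to S$ be a proper
morphism which is an isomorphism over $S\setminus Z$. Then
$\HH_\lambda(S,Z;\cG)\to\HH_\lambda(X,X_Z;\cG)$ is an isomorphism.
\end{Prop}

\begin{proof}
For $\lambda=l$ this is proper base change. For $\lambda=p$ we use noetherian
induction on $S$. We may assume that the schemes are reduced and $Z\ne S$.
Choose a small irreducible open $U\subset S\setminus Z$.
By the induction hypothesis for $S\setminus U$, we may replace $Z$ by
$S\setminus U$. By \eqref{MV}, we may replace $S$ and $X$ by the closures of
$U$. By \cite[Tag 081T]{Sta}, there is an ideal $I$ with zero set $Z$ whose
blow-up dominates $X$. This blow-up is also the blow-up of $I\Order_X$.
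So it suffices to treat the case where $X$ is the blow-up of $I$.

Let $\cF^{(m)}$ be the cone of $\RG(S,\cG(I^m))\to\RG(X,\cG(I^m))$.
It suffices to show that $\Ca(\cF^{(m)})$ and $\Iw_p(\cF^{(m)})$ vanish for
large $m$. By \eqref{serre} and Proposition \ref{cartier} (1), we have
$\Ca(\cF^{(m)})/u=0$, and hence $\Ca(\cF^{(m)})=0$.
Next, we have
$\cG(I^m)/\cG(I^{m+1})=\Lie\cG\otimes I^m\Order/I^{m+1}\Order$,
so \eqref{serre} shows that the system $\cF^{(m)}$ is eventually constant.
By Proposition \ref{devissage} (2), $p$ is then invertible on
$\cF^{(m)}(\closure{\F}_p)$. Hence $\Iw_p(\cF^{(m)})=0$.
\end{proof}


\section{Frobenius eigenvalues for tori and abelian varieties}
\label{sec: eigenvalues}

Let $\DD\subset\C_p$ be the union of the discs $|\alpha|<1$ and
$|\alpha-1|<1$. For a finite-dimensional graded $\C_p[u]$-module $H$, let
$H_\alpha$ be the generalized $\alpha$-eigenspace of $u$, and $\pi_\alpha$ the
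spectral projector onto it. For a graded linear endomorphism $\theta$, put
\[
	\tr_\alpha(\theta\mid H)
	=\sum_i(-1)^i\operatorname{Tr}(\theta\pi_\alpha\mid H^i).
\]
In this section we show that $\tr_\alpha(1\mid\HH_\lambda(S,\cG))$ does not
depend on $\lambda$ for $\alpha\in\DD$. We begin with $\Gm$.

\begin{Lem}\label{descent}
On proper $\F_p$-schemes, $\HH_\lambda(\,\cdot\,,\Gm)$ satisfies cohomological
descent for proper hypercoverings.
\end{Lem}

\begin{proof}
Let $\HH(X)$ be the complex whose cohomology is $\HH_\lambda(X,\Gm)$.
These complexes are uniformly bounded below, by Proposition \ref{cartier} (3),
and $\HH$ takes finite disjoint unions to products. By the usual coskeleton
argument \cite[Expos\'e Vbis, \S3.3]{SGA4}, it is enough to prove descent for
the \v{C}ech nerve $X_\bullet$ of an arbitrary surjection $X\to S$.
For finite flat surjections this follows from fppf descent for $\Gm$.
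Indeed, $\Ca$, $\Iw_p$ and completion commute with the totalization, and so
does extension of scalars to $\C_p$, by the uniform bound.

For a proper $S$-scheme $Y$, let $Q(Y)$ be the cone of
$\HH(Y)\to\operatorname{Tot}\HH(X_\bullet\times_SY)$. The functor $Q$ is
insensitive to nilpotents, and it inherits finite flat descent and the excision
property of Proposition \ref{excision}. It vanishes if $Y\to S$ lifts to $X$.
We prove $Q(Y)=0$ by induction on $\dim Y$. By excision, we may assume that $Y$
is integral, and we may replace it by a blow-up. Choose an integral closed
subscheme of $X\times_SY$ which is generically finite and surjective over $Y$.
After a blow-up of $Y$, its strict transform is finite flat over $Y$
\cite[I, 5.2.2]{RG71}. The functor $Q$ vanishes on all terms of the
\v{C}ech nerve of this covering, so $Q(Y)=0$.
\end{proof}

We use the following facts about Voevodsky's category of geometric motives over
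$\F_p$ with $\Q$-coefficients.
\begin{enumerate}
\item[(a)] It is a rigid tensor category, and the endomorphism ring of the unit
is $\Q$. A closed pair $(X,Z)$ of proper schemes has a functorial motive
$\Mot(X,Z)$, which is the motive with compact support of $X\setminus Z$
(\cite[\S4]{Voe00}, \cite[Chapter 5]{Kly17}).
In particular, if a proper morphism $b\colon Y\to X$ is finite flat of degree
$n>0$ over $X\setminus Z$, then $\Mot(Y,Y_Z)\to\Mot(X,Z)$ has a section, namely
flat pullback divided by $n$.
\item[(b)] Rigid cohomology and geometric $l$-adic cohomology extend to
contravariant tensor functors $\Real_p$ and $\Real_l$ from this category to
finite-dimensional graded vector spaces \cite[Theorem 3 and \S3]{CD12}.
They satisfy descent for proper hypercoverings \cite[\S17.2]{CD19}.
\end{enumerate}
We extend scalars of $\Real_\lambda$ to $\C_p$. The absolute Frobenius $F$ is
an endomorphism of every pair $(X,Z)$.

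\begin{Prop}\label{Gm}
The map $F^*$ is invertible on $\Real_\lambda(\Mot(X,Z))$. If $u$ acts there as
$p(F^*)^{-1}$, then there are isomorphisms of graded $\C_p[u]$-modules
\begin{align*}
	\HH_p(X,Z;\Gm)&\cong\bigoplus_{\alpha\in\DD}\Real_p(\Mot(X,Z))_\alpha,\\
	\HH_l(X,Z;\Gm)&\cong\Real_l(\Mot(X,Z)),
\end{align*}
natural in the pair $(X,Z)$.
\end{Prop}

\begin{proof}
Suppose first that $X$ is smooth projective and $Z$ is empty. For $l$, use
\eqref{ladic} and fix a basis of $\Q_l(1)$. For $p$, let $H^i$ be the rational
crystalline cohomology of $X$ over $\Z_p$. Then $H^i(X,W\Order_X)[1/p]$ is
naturally the part of $H^i$ of slope less than $1$ \cite[II.3.5]{Ill79}, and
the Verschiebung is $p(F^*)^{-1}$. This accounts for $|\alpha|<1$.

Next, we have
$R\Gamma(\closure{X},\Gm)^\wedge_p[-1]=R\Gamma(\closure{X},\Z_p(1))$.
Its cohomology groups are finitely generated over $\Z_p$ modulo subgroups of
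finite exponent, and
\[
	H^i(\closure{X},\Q_p(1))
	=\bigl(H^i\otimes_{\Z_p}W(\closure{\F}_p)\bigr)^{F^*\otimes\phi=p}
\]
(\cite[II.5.5]{Ill79}, \cite[\S1]{Mil86a}). On this space $u=1\otimes\phi$
equals $p(F^*)^{-1}$, and its extension of scalars to $\C_p$ is the slope $1$
part of $H^i\otimes\C_p$. Completion at $(p,u-1)$ retains the eigenvalues with
$|\alpha-1|<1$. This proves the smooth projective case.

In general, choose compatible proper hypercoverings $Z_\bullet\to X_\bullet$ by
smooth projective schemes (\cite{dJ96}, \cite[6.2.8]{Del74}).
By Lemma \ref{descent} and (b), both sides are abutments of spectral sequences
whose terms $E_1^{a,b}$ are the $b$-th cohomology groups of
$X_a\sqcup Z_{a-1}$. The eigenvalues of $F^*$ on the row $b$ are Weil numbers
of weight $b$ \cite{KM74}. So $F^*$ is invertible, and for each $\alpha$ the
$\alpha$-part of each spectral sequence lies in a single row. The $\alpha$-part
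of the abutment is thus canonically the cohomology of that row, and the first
case identifies the rows. Any morphism of pairs lifts to suitable
hypercoverings, and any two choices are dominated by a third
\cite[6.2.8]{Del74}. Hence the isomorphism is independent of choices and
natural.
\end{proof}

\begin{Lem}\label{trace}
For every endomorphism $\theta$ of $\Mot(X,Z)$ and every $\alpha$, the number
$\tr_\alpha(\theta^*\mid\Real_\lambda(\Mot(X,Z)))$ is independent of $\lambda$.
\end{Lem}

\begin{proof}
The alternating trace of $\theta^*(F^*)^n$ is the categorical trace of
$F^n\theta$, which lies in $\Q$ and does not depend on the realization.
There is one polynomial in $F^*$ which equals $\pi_\alpha$ on both
realizations.
\end{proof}

Now let $S$ be integral, $G$ a smooth group over $K$, and $U=S\setminus Z$
small. We put $\HH_\lambda(S,Z;G)=\HH_\lambda(\RG(S,G\nb{m}))$.
By Proposition \ref{germs}, this is independent of large $m$, has long exact
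sequences in $G$, and agrees with $\HH_\lambda(S,Z;\cG)$ for any smooth model
$\cG$. It vanishes for unipotent $G$, which is killed by a power of $p$.

\begin{Lem}\label{galois}
Let $K'/K$ be a finite normal extension and $\Gamma=\Aut(K'/K)$. Let $S'$ be
the normalization of $S$ in $K'$, and $Z'$ the inverse image of $Z$. Then
\[
	\HH_\lambda(S,Z;G)\cong\HH_\lambda(S',Z';G_{K'})^\Gamma.
\]
\end{Lem}

\begin{proof}
Let $G_1$ and $G_2$ be the Weil restrictions to $K$ of $G_{K'^{\Gamma}}$ and
$G_{K'}$. As $K'^\Gamma/K$ is purely inseparable, the inclusion $G\to G_1$ has
unipotent cokernel. The inclusion $G_1\to G_2$ and the norm $G_2\to G_1$ have
composites $\#\Gamma$ and $\sum_{\gamma\in\Gamma}\gamma$. Now use Proposition
\ref{germs} (4).
\end{proof}

\begin{Thm}\label{eigenvalues}
Let $\cG$ be a smooth group scheme with connected fibers over a proper scheme
$S$. For every $\alpha\in\DD$,
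\[
	\tr_\alpha(1\mid\HH_p(S,\cG))=\tr_\alpha(1\mid\HH_l(S,\cG)).
\]
\end{Thm}

\begin{proof}
We use induction on $\dim S$, starting from the empty scheme.
By Proposition \ref{excision} and the induction hypothesis, we may assume that
$S$ is integral, and we may replace it by a blow-up. It also suffices to prove
the equality for $\HH_\lambda(S,Z;\cG)$, for one small $U=S\setminus Z$.
By the long exact sequences, it is then enough to prove it for
$\HH_\lambda(S,Z;T)$ and $\HH_\lambda(S,Z;A)$, where $T$ is the maximal torus
and $A$ the abelian part of $\cG_K$.

\Step{1} The equality holds for $T$.

\smallskip
Let $K'/K$ be a Galois splitting field. By Lemma \ref{galois},
$\HH_\lambda(S,Z;T)$ is the space of $\Gamma$-invariants in the tensor product
of $\HH_\lambda(S',Z';\Gm)$ with the cocharacter lattice. For
$\gamma\in\Gamma$, the number $\tr_\alpha(\gamma^*\mid\HH_\lambda(S',Z';\Gm))$
is independent of $\lambda$ by Proposition \ref{Gm} and Lemma \ref{trace}.
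Multiply by the character of the lattice and average over $\Gamma$.

\Step{2} We reduce the equality for $A$ to a statement about Jacobians.

\smallskip
Over $\closure{K}$, the variety $A$ is a quotient of the Jacobian $J$ of a
smooth projective curve $C$ \cite[Theorem 10.1]{Mil86b}. Passing to a covering,
we may assume that $C$ has genus at least $2$ and is a Galois covering of
$\mathbf{P}^1$, with group $\Delta$. Choose $f\colon A\to J$ and
$g\colon J\to A$ with $gf=n$, a positive integer. These data are defined over a
finite normal extension $K'/K$. We use the notation of Lemma \ref{galois}.

The curve $C$ extends to a stable curve over some alteration of $S$
\cite[Lemme 1.6]{Del85}. After a blow-up of $S$, the strict transform of this
alteration is finite over $S$ \cite[I, 5.2.2]{RG71}. Enlarging $K'$, we may
therefore assume that $C$ extends to a stable curve $\pi\colon X\to S'$.
The group $\Delta$ acts on $X$, because $S'$ is normal and the automorphism
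scheme of $X$ is finite over $S'$. The functor $\Pic_{X/S'}$ is a smooth
algebraic space, and $\cJ=\Pic^0_{X/S'}$ is a semi-abelian scheme
\cite[9.4/1]{BLR90}. Over a normal base, generic homomorphisms of semi-abelian
schemes extend uniquely \cite[I, Proposition 2.7]{FC90}.

Denote base change along $\gamma\in\Gamma$ by a superscript. By Lemma
\ref{galois}, $\HH_\lambda(S,Z;A)$ is isomorphic to the image of the projector
\[
	\frac{1}{n\cdot\#\Gamma}\sum_{\gamma\in\Gamma}(fg^\gamma)\circ\gamma^*
\]
on $\HH_\lambda(S',Z';\cJ)$. So it suffices to show, for given
$\gamma\in\Gamma$ and $\epsilon\colon\cJ^\gamma\to\cJ$ and for all sufficiently
small $U$, that
\begin{equation}\label{goal}
	\tr_\alpha\bigl(\epsilon\gamma^*\mid\HH_\lambda(S',Z';\cJ)\bigr)
	\text{ is independent of }\lambda.
\end{equation}

\Step{3} The sheaves $R^i\pi_*\Gm$ are uniquely divisible for $i\ge2$.

\smallskip
Their stalks are the groups $H^i(X_R,\Gm)$, for strict henselizations $R$ of
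$S'$-schemes of finite type. For every prime $a$, proper base change gives
$H^i(X_R,\Gm/a)=0$ for $i\ge2$. Indeed, $\Gm/a=\mu_a[1]$ for $a\ne p$, and the
closed fiber has $p$-cohomological dimension at most $1$. Hence $H^i(X_R,\Gm)$
is divisible for $i\ge2$ and torsion-free for $i\ge3$.

A torsion class in $H^2(X_R,\Gm)$ comes from an Azumaya algebra by Gabber's
theorem \cite[Theorem 4.2.1]{CS21}, and we show that it vanishes by Artin's
argument. The algebra splits on the closed fiber
\cite[Corollaire 5.8]{Gro68}. The obstructions to lifting a splitting to the
infinitesimal neighborhoods lie in the second cohomology of coherent sheaves on
a curve, so they vanish. By Grothendieck's existence theorem and Artin
approximation, the algebra splits over $R$.

\Step{4} Let $\varpi=(\#\Delta)^{-1}\sum_{\delta\in\Delta}(1-\delta^*)$, a
projector on $\HH_\lambda(X,X_Z;\Gm)$. There is a morphism
$\iota\colon\cJ[-1]\to R\pi_*\Gm$ which induces an isomorphism
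\[
	\HH_\lambda(S',Z';\cJ)[-1]\cong\varpi\,\HH_\lambda(X,X_Z;\Gm).
\]

\smallskip
Put $\mathcal{K}=\tau_{\le1}R\pi_*\Gm$. By Step 3, we have
$\HH_\lambda(X,X_Z;\Gm)=\HH_\lambda(S',Z';\mathcal{K})$. Consider the
distinguished triangle
\[
	\Gm\to\mathcal{K}\overset{\kappa}{\to}\Pic_{X/S'}[-1].
\]
The endomorphism $\sum_\delta(1-\delta^*)$ of $\mathcal{K}$ vanishes on $\Gm$.
So it equals $\tilde\iota\kappa$ for some
$\tilde\iota\colon\Pic_{X/S'}[-1]\to\mathcal{K}$. Let $\iota$ be the
restriction of $\tilde\iota$ to $\cJ[-1]$.

The quotient $\Pic_{X/S'}/\cJ$ is \'etale over $S'$, and equals $\Z$ outside
$Z'$. Thus $\Delta$ acts trivially on $\HH_\lambda(S',Z';\,\cdot\,)$ of this
quotient and of $\Gm$. On the other hand, $\sum_\delta\delta^*=0$ on $\cJ$,
because $C/\Delta=\mathbf{P}^1$. Hence $\kappa$ maps the image of $\varpi$
isomorphically onto $\HH_\lambda(S',Z';\cJ)[-1]$, and $\iota$ is $\#\Delta$
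times the inverse.

\Step{5} For sufficiently small $U$, there is an endomorphism $\theta$ of
$\Mot(X,X_Z)$ such that $\theta^*\iota=\iota\epsilon\gamma^*$ for both values
of $\lambda$. Here $\HH_\lambda(X,X_Z;\Gm)$ is viewed inside
$\Real_\lambda(\Mot(X,X_Z))$ by Proposition \ref{Gm}.

\smallskip
By adjunction, $\iota$ is a class $\xi\in\Ext^1_X(\cJ_X,\Gm)$. By the
Barsotti-Weil formula, its restriction to $C$ is a morphism
$\xi\colon C\to J^\vee$. Pullback of line bundles along this morphism is, up to
sign, the map $J\to\Pic_{C/K'}$ induced by $\iota$, that is, multiplication by
$\#\Delta$. It has finite kernel, so $\xi(C)$ lies in no translate of a proper
abelian subvariety. Hence $\xi(C(\Omega))$ generates $J^\vee(\Omega)$ for every
algebraically closed field $\Omega$ over $K'$. The same holds for $\xi^\gamma$.

Take for $\Omega$ an algebraic closure of the function field of $C$, and let
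$b\in C(\Omega)$ be the generic point. We can write
\[
	\epsilon^\vee(\xi(b))=\sum_{i=1}^{h}n_i\,\xi^\gamma(a_i),
	\qquad n_i\in\Z,\quad a_i\in C^\gamma(\Omega).
\]
Let $Y$ be the normalization of the closure of $(b,a_1,\dots,a_h)$ in the fiber
product over $S'$ of $X$ and $h$ copies of $X^\gamma$. We obtain morphisms
$b\colon Y\to X$ and $a_i\colon Y\to X^\gamma$, where $b$ is surjective and
generically finite. The class
\[
	\epsilon^*b^*\xi-\sum_in_i\,a_i^*\xi^\gamma\in\Ext^1_Y(\cJ^\gamma_Y,\Gm)
\]
vanishes at the generic point of $Y$. It is represented by a semi-abelian
scheme, and $Y$ is normal. So the generic splitting extends, and the class is
zero. Let $a_i'\colon Y\to X$ be $a_i$ followed by the projection
$X^\gamma\to X$. Then
\[
	b^*\iota\epsilon\gamma^*=\sum_in_i\,a_i'^*\iota
	\colon\HH_\lambda(S',Z';\cJ)[-1]\to\HH_\lambda(Y,Y_Z;\Gm).
\]
The morphism $b$ is finite flat over $C$, and hence over $X_U$ once $U$ is
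small enough. By (a), the induced map of motives has a section $\sigma$.
Then $\theta=\sum_in_i\,a_i'\sigma$ has the required property.

\Step{6} By Step 4, $\varpi\pi_\alpha$ is a projector of
$\Real_\lambda(\Mot(X,X_Z))$ onto the image of
$\HH_\lambda(S',Z';\cJ)_\alpha[-1]$ under $\iota$. By Step 5, the number in
\eqref{goal} is therefore
$-\tr_\alpha(\theta^*\varpi\mid\Real_\lambda(\Mot(X,X_Z)))$.
It is independent of $\lambda$ by Lemma \ref{trace}.
\end{proof}


\section{$L$-values for constructible groups}

Write $L(\cM,s)=\Theta(\cM,p^{1-s})$. The power series $\Theta(\cM,u)$ has
rational coefficients, and it is a rational function by Grothendieck's trace
formula.

\begin{Thm}\label{IMC}
For every prime $l$, the complex $C=\Iw_l(\RG(S,\cM))$ is perfect torsion, and
\[
	\Theta(\cM,u)\sim q^{\chi(S,\Lie\cM)}\cdot\ch(C)
\]
up to a unit of $\Z_l[[u-1]]$.
\end{Thm}

\begin{proof}
By multiplicativity, it is enough to treat a $\Z$-constructible sheaf and a
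smooth group scheme with connected fibers, placed in degree $0$.

\Step{1} The theorem holds for a $\Z$-constructible sheaf $\cZ$.

\smallskip
We may assume that $\cZ$ is the extension by zero of a locally constant sheaf,
finite or torsion-free, on a locally closed subscheme. In the finite case $C$
has finite cohomology, and both sides are $1$. In the torsion-free case, $C[1]$
is the completion of the perfect $\Z_l$-complex
$R\Gamma(\closure{S},\cZ\otimes\Z_l)$. Hence
\[
	\ch(C)\sim\prod_i\det\bigl(1-\phi^{-1}u\mid
	H^i(\closure{S},\cZ\otimes\Q_l)\bigr)^{(-1)^i}.
\]
For $l\ne p$, the right side is $\Theta(\cZ,u)$ by the trace formula.
For $l=p$, we use the theorem of Emerton and Kisin \cite{EK01}: the quotient of
the $L$-function of a lisse $\Z_p$-sheaf by that of its \'etale cohomology with
compact support lies in $1+pu\Z_p\langle u\rangle$, where $\Z_p\langle u\rangle$
is the $p$-adic completion of $\Z_p[u]$. Such a quotient is a unit of
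$\Z_p[[u-1]]$.

\Step{2} The theorem holds for a smooth group scheme $\cG$ with connected
fibers.

\smallskip
For $l\ne p$, this follows in the same way from \eqref{ladic} and the trace
formula, as $q$ is a unit. It remains to treat the prime $p$. With the notation
of Section \ref{sec: eigenvalues}, the trace formula reads
\[
	\Theta(\cG,u)=\prod_{\alpha\in\C_p^\times}(1-u/\alpha)^{n_\alpha},
	\qquad n_\alpha=-\tr_\alpha(1\mid\HH_l(S,\cG)),
\]
where $l$ is now the auxiliary prime. Note that $n_0=0$. Put $\cF=\RG(S,\cG)$.
By Propositions \ref{mu} and \ref{finiteness} and Theorem \ref{eigenvalues},
there is a single integer $\mu$ such that
\begin{align*}
	\ch(\Ca(\cF))&\sim p^\mu\prod_{0<|\alpha|<1}(u-\alpha)^{n_\alpha},\\
	\ch(\Iw_p(\cF))&\sim p^\mu\prod_{|\alpha-1|<1}(u-\alpha)^{n_\alpha}.
\end{align*}
Evaluating the first line at $u=0$ and using Proposition \ref{cartier} (2), we
get
\begin{equation}\label{slopes}
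	\prod_{0<|\alpha|<1}\alpha^{-n_\alpha}\sim p^\mu\cdot q^{\chi(S,\Lie\cG)}.
\end{equation}
Let $\Order$ be the ring of integers of a finite extension of $\Q_p$ containing
the $\alpha$ with $n_\alpha\ne0$. Up to a unit of $\Order[[u-1]]$, the factor
$1-u/\alpha$ is $\alpha^{-1}$ if $|\alpha|<1$, is $u-\alpha$ if
$|\alpha-1|<1$, and is $1$ otherwise. With \eqref{slopes}, this gives
\[
	\Theta(\cG,u)\sim
	q^{\chi(S,\Lie\cG)}\cdot p^\mu\prod_{|\alpha-1|<1}(u-\alpha)^{n_\alpha}
	\sim q^{\chi(S,\Lie\cG)}\cdot\ch(\Iw_p(\cF)).
\]
The unit relating the two ends lies in the fraction field of $\Z_p[[u-1]]$, so
it is a unit of this ring.
\end{proof}

\begin{Lem}\label{bockstein}
Let $C$ be a perfect torsion complex over $\Z_l[[t]]$, and write
$\ch(C)=t^rg$, where $g$ has no zero or pole at $0$. Let $e_n$ be the
differential on $H^*(C/t^n)$ induced by $C/t^n\to C[1]\to(C/t^n)[1]$.
Its cohomology is finite for large $n$. Whenever it is finite, we have
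\[
	r=-\sum_i(-1)^i\,i\,\rank_{\Z_l}H^i(C/t^n),\qquad
	\chi(H^*(C/t^n),e_n)=|g(0)|_l^n.
\]
\end{Lem}

\begin{proof}
Put $N_i=H^i(C)$, and let $\beta_i\colon N_i[t^n]\to N_i/t^nN_i$ be the natural
map. The exact sequences
\[
	0\to N_i/t^nN_i\to H^i(C/t^n)\to N_{i+1}[t^n]\to0
\]
show that the cohomology of $e_n$ in degree $i$ is an extension of
$\Ker\beta_{i+1}$ by $\Coker\beta_i$.

Let $N_i'\subset N_i$ be the $t$-power torsion, $r_i$ its $\Z_l$-rank, and
$N_i''=N_i/N_i'$. Then $\operatorname{char}(N_i)=t^{r_i}g_i$, where
$\#(N_i''/t^nN_i'')=|g_i(0)|_l^{-n}$. The group $\Ker\beta_i$ is the kernel of
$t^n$ on $t^nN_i'$. The group $\Coker\beta_i$ is an extension of
$N_i''/t^nN_i''$ by the cokernel of $t^n$ on $t^nN_i'$. So these groups are
finite exactly when $t^nN_i'$ is finite, and this holds for large $n$.
In that case $\#\Coker\beta_i/\#\Ker\beta_i=|g_i(0)|_l^{-n}$, and $H^i(C/t^n)$
has rank $r_i+r_{i+1}$. The formulas follow from $r=\sum_i(-1)^{i+1}r_i$ and
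$g=\prod_ig_i^{(-1)^{i+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
Apply Lemma \ref{bockstein} with $t=u-1$ to the complex of Theorem \ref{IMC},
and use \eqref{control}. For $u=p^{1-s}$, the quotient $t/((s-1)\log p)$ tends
to $-1$ as $s\to1$. So $\rho$ is rational, and it equals $g(0)$ up to a unit of
$\Z_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $H^i_W(S,\cM)\otimes\Z/l$ embeds in $H^i_W(S,\cM/l)$, which vanishes
outside a range of $i$ independent of $l$. Hence almost all $H^i_W(S,\cM)$
vanish. The space $H^i(\closure{S},\cM)\otimes\Q$ is a union of subspaces on
which $\phi$ has finite order, so its invariants map isomorphically to its
coinvariants. Therefore $(H^*_W(S,\cM),e_1)$ is exact after tensoring with
$\Q$, and its cohomology is finite.

By finite generation, $H^*_{l,1}=H^*_W(S,\cM)\otimes\Z_l$. So Theorem
\ref{uncond} applies with $n=1$ for every $l$. It gives $r=r_\cM$ and
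$\rho=\pm\chi(H^*_W(S,\cM),e_1)^{-1}$. Up to sign, $e_1$ is cup product with a
generator of $H^1_W(\F_p,\Z)$, and hence it is $[k:\F_p]\cdot e$. Thus
\[
	\chi(H^*_W(S,\cM),e_1)=[k:\F_p]^{-r}\cdot\chi_W(S,\cM),
\]
which gives the formula up to sign. Finally, $L(\cM,s)$ is real for real $s$
and tends to $1$ as $s\to+\infty$. Its sign just to the right of $s=1$ is
therefore $(-1)^\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finiteflat}]
Let $\cM=[\cG_0\to\cG_1]$, in degrees $0$ and $1$. The map is an isogeny on
every fiber, so $L(\cM,s)=1$. The \'etale cohomology of $\cM$ is the fppf
cohomology of $N$, which is killed by a positive integer. Hence it agrees with
the Weil-\'etale cohomology, and it is the product of finitely many of its
$l$-adic completions. It is finite by Theorem \ref{uncond}, and Theorem
\ref{main} gives the formula.
\end{proof}


\section{Curves and $1$-motives}

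\begin{proof}[Proof of Theorem \ref{curves}]
We compute Weil-\'etale cohomology modulo the Serre class of finitely generated
abelian groups. Over a finite scheme, it vanishes in this sense for every
constructible group, by Lang's theorem and \eqref{nil}. It also vanishes for a
$\Z$-constructible sheaf on $S$. This is \cite[Proposition 2.6]{Gei12} for a
smooth curve, and passing to the normalization changes the sheaf only at
finitely many points. It therefore suffices to show that, for smooth $\cG$ with
connected fibers, $H^*_W(S,\cG)$ is finitely generated if and only if $\Sha(A)$
is finite for the abelian part $A$ of each $\cG_K$.

By \eqref{nil} and \eqref{MV}, we may assume that $S$ is an integral curve.
For a smooth group $G$ over $K$, let $\Psi(G)$ be $H^*_W(S,G\nb{m})$ modulo
finitely generated groups. By Proposition \ref{germs}, it is independent of
large $m$ and has long exact sequences. It can be computed from any smooth
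model of $G$ over $S$ or over the normalization $\tilde S$.
It kills $\Ga$ and finite \'etale groups. So it kills smooth connected
unipotent groups, as in Step 1 of the proof of Proposition \ref{devissage}.
It kills tori, because the Weil-\'etale cohomology of their connected N\'eron
models is finitely generated \cite[Theorem 2.3]{GS22}.

Hence $H^*_W(S,\cG)$ is finitely generated if and only if
$H^*_W(\tilde S,\mathcal{A}^0)$ is, where $\mathcal{A}^0$ is the connected
N\'eron model of $A$. If $\Sha(A)$ is finite, the latter holds by
\cite[Theorem 1.1]{GS20}. Conversely, $H^1(\tilde S,\mathcal{A}^0)$ embeds in
$H^1_W(\tilde S,\mathcal{A}^0)$ and agrees with the torsion group $\Sha(A)$ up
to finite groups. So finite generation forces $\Sha(A)$ to be finite.

A single Euler factor has no zero or pole at a real point $s>1$. So $\nu$
depends only on the generic fibers, and it is additive in them. Unipotent
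groups contribute nothing. By \cite[Theorems 1.1 and 1.2]{GS22}, the leading
coefficient is positive for a torus and for an abelian variety with finite
$\Sha$, and has sign $(-1)^{\rank\cZ(K)}$ for a $\Z$-constructible sheaf $\cZ$.
This gives the congruence for $\nu$.
\end{proof}

Finally, let $S$ be a smooth geometrically connected curve and $M=[X\to G]$ a
$1$-motive over its function field $K$. The model
$\cM^\Delta=[\mathcal{X}^\Delta\to\cG^0]$ of \cite{GS22} is a complex of
constructible groups in degrees $-1$ and $0$, and $L(\cM^\Delta,s)=L(M,s)$ by
\cite[Propositions 7.1 and 7.7]{GS22}. For this complex, Theorems \ref{main}
and \ref{curves} give \cite[Theorem 1.1]{GS22}, with the sign
$(-1)^{\rank X(K)}$. Theorem \ref{uncond} determines the order of $L(M,s)$ at
$s=1$, and its leading coefficient up to sign, whether or not $\Sha(A)$ is
finite.


\begin{thebibliography}{LLSTT21}

\bibitem[AM77]{AM77} M. Artin and B. Mazur,
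\emph{Formal groups arising from algebraic varieties},
Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977).

\bibitem[B\'eg80]{Beg80} L. B\'egueri,
\emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos},
M\'em. Soc. Math. France 4 (1980).

\bibitem[BBE07]{BBE07} P. Berthelot, S. Bloch and H. Esnault,
\emph{On Witt vector cohomology for singular varieties},
Compos. Math. 143 (2007).

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem[BO21]{BO21} D. Bragg and M. Olsson,
\emph{Representability of cohomology of finite flat abelian group schemes},
arXiv:2107.11492.

\bibitem[CD12]{CD12} D.-C. Cisinski and F. D\'eglise,
\emph{Mixed Weil cohomologies}, Adv. Math. 230 (2012).

\bibitem[CD19]{CD19} D.-C. Cisinski and F. D\'eglise,
\emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CGP15]{CGP15} B. Conrad, O. Gabber and G. Prasad,
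\emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[CS21]{CS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The Brauer-Grothendieck group}, Springer, 2021.

\bibitem[Del74]{Del74} P. Deligne,
\emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Del85]{Del85} P. Deligne,
\emph{Le lemme de Gabber}, Ast\'erisque 127 (1985).

\bibitem[dJ96]{dJ96} A. J. de Jong,
\emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES 83 (1996).

\bibitem[EK01]{EK01} M. Emerton and M. Kisin,
\emph{Unit $L$-functions and a conjecture of Katz},
Ann. of Math. (2) 153 (2001).

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai,
\emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gei04]{Gei04} T. Geisser,
\emph{Weil-\'etale cohomology over finite fields}, Math. Ann. 330 (2004).

\bibitem[Gei06]{Gei06} T. Geisser,
\emph{Arithmetic cohomology over finite fields and special values of
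$\zeta$-functions}, Duke Math. J. 133 (2006).

\bibitem[Gei12]{Gei12} T. Geisser,
\emph{Duality for $\Z$-constructible sheaves on curves over finite fields},
Doc. Math. 17 (2012).

\bibitem[Gro68]{Gro68} A. Grothendieck,
\emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des
sch\'emas, North-Holland, 1968.

\bibitem[GRS24]{GRS24} S. Ghosh, J. Ray and T. Suzuki,
\emph{On $\mu$-invariants and isogenies for abelian varieties over function
fields}, arXiv:2407.21431.

\bibitem[GS20]{GS20} T. H. Geisser and T. Suzuki,
\emph{A Weil-\'etale version of the Birch and Swinnerton-Dyer formula over
function fields}, J. Number Theory 208 (2020).

\bibitem[GS22]{GS22} T. H. Geisser and T. Suzuki,
\emph{Special values of $L$-functions of one-motives over function fields},
arXiv:2009.14504, version of October 2022.

\bibitem[Hys24]{Hys24} L. Hyslop,
\emph{Special values without semi-simplicity via K-theory}, arXiv:2404.18367.

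\bibitem[Ill79]{Ill79} L. Illusie,
\emph{Complexe de de Rham-Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979).

\bibitem[Kel19]{Kel19} T. Keller,
\emph{On an analogue of the conjecture of Birch and Swinnerton-Dyer for abelian
schemes over higher dimensional bases over finite fields},
Doc. Math. 24 (2019).

\bibitem[Kly17]{Kly17} S. Kelly,
\emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem[KM74]{KM74} N. Katz and W. Messing,
\emph{Some consequences of the Riemann hypothesis for varieties over finite
fields}, Invent. Math. 23 (1974).

\bibitem[KT03]{KT03} K. Kato and F. Trihan,
\emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$},
Invent. Math. 153 (2003).

\bibitem[Lic05]{Lic05} S. Lichtenbaum,
\emph{The Weil-\'etale topology on schemes over finite fields},
Compos. Math. 141 (2005).

\bibitem[LLSTT21]{LLSTT21} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and
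F. Trihan, \emph{On the $\mu$-invariants of abelian varieties over function
fields of positive characteristic}, Algebra Number Theory 15 (2021).

\bibitem[LLTT16]{LLTT16} K.-F. Lai, I. Longhi, K.-S. Tan and F. Trihan,
\emph{The Iwasawa main conjecture for semistable abelian varieties over
function fields}, Math. Z. 282 (2016).

\bibitem[LQ25]{LQ25} Z. Li and Y. Qin,
\emph{F-isocrystals of higher direct images of $p$-divisible groups},
arXiv:2506.11736.

\bibitem[Mil86a]{Mil86a} J. S. Milne,
\emph{Values of zeta functions of varieties over finite fields},
Amer. J. Math. 108 (1986).

\bibitem[Mil86b]{Mil86b} J. S. Milne,
\emph{Jacobian varieties}, in: Arithmetic geometry, Springer, 1986.

\bibitem[Mon25]{Mon25} S. Mondal,
\emph{Zeta function of F-gauges and special values}, arXiv:2501.05027.

\bibitem[MS25]{MS25} A. Morin and T. Suzuki,
\emph{Constructible tori over Dedekind schemes}, arXiv:2505.03634.

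\bibitem[PL19]{PL19} S. Pepin Lehalleur,
\emph{Triangulated categories of relative $1$-motives}, Adv. Math. 347 (2019).

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas},
Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Voe00]{Voe00} V. Voevodsky,
\emph{Triangulated categories of motives over a field}, in: Cycles, transfers,
and motivic homology theories, Princeton Univ. Press, 2000.

\end{thebibliography}

\end{document}
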